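\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\def\Rr{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Nn{\mathbb{N}}
\def\Dd{\mathbb{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\rH{\mathring{H}}
\def\p{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\mez{\frac12}
\def\tdm{\frac32}

\title[Large periodic viscous traveling waves]{A short proof of the existence and
stability of large periodic viscous traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

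\begin{abstract}
A periodic layer of viscous incompressible fluid with gravity and surface tension is
forced by a pressure that travels along its free surface. Banihashemi and Nguyen proved
that a slowly moving pressure of arbitrary size generates a locally unique traveling wave
for the Stokes and Navier-Stokes equations, and that the wave is asymptotically stable in
the Stokes case. We give short proofs of both theorems. Existence comes from the implicit
function theorem, and the required elliptic regularity comes from translating the
equilibrium surface. The argument also gives uniqueness in a ball of any prescribed
radius, and stability without additional regularity assumptions.
\end{abstract}

\keywords{traveling waves, free boundary, Stokes equations, Navier-Stokes equations,
asymptotic stability}
\subjclass[2020]{35R35, 35Q30, 35C07, 35B35}

\maketitle
\tableofcontents

\section{Introduction}

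A viscous fluid over a horizontal bottom dissipates energy, so a traveling wave on its
surface has to be maintained by a force. Leoni and Tice \cite{LT} constructed such waves
for the Navier-Stokes equations with small traveling forces, and Stevenson and Tice
\cite{ST} treated speeds down to zero. For Darcy flow, Nguyen and Tice \cite{NT} obtained
small waves and proved the stability of periodic ones. All these solutions lie near the
flat state.

Large waves for Darcy flow have been found by global continuation \cite{Ng,NS} and, by
Brownfield and Nguyen \cite{BrN}, by setting a large hydrostatic state in slow motion.
Perturbation from a capillary surface at rest is also a classical way to produce steady
free boundary flows; see Sattinger \cite{Sa} and Solonnikov \cite{So}. Banihashemi and
Nguyen \cite{BaN} carried the program of \cite{BrN} over to the Stokes and Navier-Stokes
equations with surface tension. To do so they developed a quantitative theory of linear
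and nonlinear normal-stress to normal-Dirichlet operators on general Sobolev domains. We
show here that their main theorems follow from the invertibility of three linear operators
at one surface, the equilibrium. No result of \cite{BaN} is used.

\subsection{The free boundary problem}
Fix $b,g,\sigma>0$ and put $n=d+1$. For $\eta:\T^d\to(-b,\infty)$ the fluid occupies
\[
\Omega_\eta=\{(x,y)\in\T^d\times\Rr:\ -b<y<\eta(x)\},
\]
with top $\Sigma_\eta$, bottom $\Sigma_{-b}$, and upward normal $\cN=(-\na\eta,1)$ on the
top. Given the profile $\phi:\T^d\to\Rr$ of the external pressure, we write
\[
\Dd v=\na v+(\na v)^T,\qquad
\cH(\eta)=-\dv\frac{\na\eta}{\sqrt{1+|\na\eta|^2}},\qquad
P(\eta)=\sigma\cH(\eta)+g\eta+\phi .
\]
With gravity absorbed in the pressure, a wave of velocity $\gamma e_1$ is a solution of
\begin{equation}\label{sys}
\begin{cases}
\alpha(v-\gamma e_1)\cdot\na v-\Delta v+\na p=0,\quad \dv v=0&\text{in }\Omega_\eta,\\
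(pI-\Dd v)\cN=P(\eta)\cN&\text{on }\Sigma_\eta,\\
v\cdot\cN=-\gamma\p_1\eta&\text{on }\Sigma_\eta,\\
v=0&\text{on }\Sigma_{-b},
\end{cases}
\end{equation}
where $\alpha=0$ for Stokes flow and $\alpha=1$ for Navier-Stokes flow. The \emph{dynamic
Stokes problem}, in the moving frame, is \eqref{sys} with $\alpha=0$ and with the third
line replaced by $\p_t\eta=\gamma\p_1\eta+v\cdot\cN$. We denote by $\rH^\mu$ the elements
of $H^\mu(\T^d)$ with mean zero.

\subsection{Main results}
If $P(\eta_*)=0$ and $\eta_*>-b$, then $(v,p,\eta)=(0,0,\eta_*)$ solves \eqref{sys} with
$\gamma=0$. The first theorem continues this state to small speeds.

\begin{theo}\label{thm:exist}
Let $(d+1)/2<s\in\Nn$, $\alpha\in\{0,1\}$, and $\phi\in H^{s-\mez}(\T^d)\cap C^1(\T^d)$
with $\max\phi<gb$. The equation $P(\eta_*)=0$ has a unique solution
$\eta_*\in H^{s+\tdm}(\T^d)$, and $\eta_*>-b$. For every $\delta>0$ there is
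$\gamma_\delta>0$ such that, if $|\gamma|<\gamma_\delta$, then \eqref{sys} has exactly one
solution satisfying
\begin{equation}\label{ball}
\|v\|_{H^{s+1}(\Omega_\eta)}+\|p\|_{H^s(\Omega_\eta)}+\|\eta-\eta_*\|_{H^{s+\tdm}}<\delta,
\qquad \int_{\T^d}\eta=\int_{\T^d}\eta_* .
\end{equation}
In the coordinates of Section \ref{sec:flat}, this solution is a smooth function of
$\gamma$.
\end{theo}

This contains \cite[Theorem 1.1]{BaN}. We add three comments.
\begin{itemize}
\item[(1)] In \cite{BaN} the radius $\delta$ must lie below a threshold $\delta_0$
determined by the norm of $\phi$. Here one can take $\delta_0=\infty$.
\item[(2)] The volume condition in \eqref{ball} is implicit in \cite{BaN}, where the fixed
point maps for $\eta-\eta_*$ take values in $\rH^{s+\tdm}$. It is needed for uniqueness:
when $\gamma=0$, the triple $(0,gc,\eta_*+c)$ is a solution for every small constant $c$.
\item[(3)] The number $\gamma_\delta$ depends on $\phi$, and our proof does not estimate
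it.
\end{itemize}

The second theorem shows that for $\alpha=0$ and small $\gamma$ these waves are stable.

\begin{theo}\label{thm:stab}
Let $(d+1)/2<s\in\Nn$, let $\eta_*\in H^{s+\tdm}(\T^d)$ satisfy $\eta_*>-b$, and put
$\phi=-\sigma\cH(\eta_*)-g\eta_*$. There are $\eps,\lambda,C>0$ with the following
property. Let $\eta_w$ be the surface of a solution of \eqref{sys} with $\alpha=0$, let
$f_0\in\rH^{s+1}$, and assume
\[
|\gamma|\le\eps,\qquad \|\eta_w-\eta_*\|_{H^{s+\tdm}}\le\eps,\qquad
\|f_0\|_{H^{s+1}}\le\eps .
\]
Then the dynamic Stokes problem with initial surface $\eta_w+f_0$ has a unique solution
$\eta_w+f$ with $f\in C([0,\infty);\rH^{s+1})\cap L^2_{\rm loc}([0,\infty);H^{s+\tdm})$,
and
\[
\sup_{t\ge0}e^{\lambda t}\|f(t)\|_{H^{s+1}}+\|e^{\lambda t}f\|_{L^2(0,\infty;H^{s+\tdm})}
\le C\|f_0\|_{H^{s+1}} .
\]
\end{theo}

This contains \cite[Theorem 1.2]{BaN}, which assumes $s>(d+1)/2+1$ and
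$\eta_*\in H^{s+\frac52}$.

\subsection{Method of proof}
\subsubsection{Construction of the waves}
We keep all three unknowns and transfer \eqref{sys} to a fixed strip, as is done for small
waves in \cite{LT}. The equations then involve only products, derivatives, traces and
smooth functions of the unknowns, so they define a smooth map. Since $v$, $p$ and $P(\eta)$
vanish at the equilibrium, neither inertia nor the variation of the domain enters the
linearization. The latter is invertible as soon as three operators are: the Stokes operator
$L$ with stress boundary condition, the normal-stress to normal-Dirichlet operator $\Psi$,
and $T=DP(\eta_*)$.

Each of them is invertible in its energy space by the Lax-Milgram theorem. For higher
regularity we observe that they depend smoothly on $\eta\in H^{s+\mez}$, while $\eta_*$ has
one more derivative. Translating $\eta_*$ by $h$ therefore changes the operators by
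$O(|h|)$, and this gives one tangential derivative of the solution (Lemma
\ref{lem:trans}). The same lemma serves for $L$, $\Psi$ and $T$. In this way we dispense
with several parts of \cite{BaN}: the theory of the Stokes system with Navier boundary
conditions, the contraction and commutator estimates for $\Psi$, its nonlinear analogue for
Navier-Stokes flow, and the paralinearization of the curvature. Uniqueness in \eqref{ball}
follows from the energy identity and compactness, so no constant has to be tracked.

Lemma \ref{lem:trans} is a form of Nirenberg's method of difference quotients. Deriving
regularity from smooth dependence and invariance is an idea of Angenent \cite{An}, and
G\"unther and Prokert \cite{GP} used analytic dependence on the domain together with
invariance for capillary Stokes flow. The smoothing change of variables goes back to Beale
\cite{Be}; we use the version in \cite{BaN}.

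\subsubsection{Stability of the waves}
Following \cite{BaN}, we regard the evolution as a perturbation of $\p_tf+\Psi Tf=0$, with
both operators frozen at $\eta_*$. The symmetry and positivity of $\Psi$ are familiar in
this setting \cite{BaN,SW}. We use them to make $\Psi T$ self-adjoint on $\rH^{s+\mez}$.
An eigenfunction expansion then takes the place of the higher order energy estimates and
the parabolic regularization of \cite{BaN}.

\subsection{Organization of the paper}
Sections \ref{sec:Stokes} and \ref{sec:Psi} treat $L$ and $\Psi$. Section \ref{sec:exist}
constructs $\eta_*$, inverts $T$, and proves Theorem \ref{thm:exist}. Theorem
\ref{thm:stab} is proved in Section \ref{sec:stab}. The classical inequalities that we
quote are stated in Appendix \ref{app}.

\section{The Stokes problem in non-flat domains}\label{sec:Stokes}

From now on $s>n/2$ is an integer, so that $s\ge2$. The spaces $H^s$ in dimension $n$ and
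$H^{s-\mez}$ in dimension $d$ are algebras, and we use their properties from Appendix
\ref{app:prod} freely. In this section and the next, $\eta_*$ is any fixed function in
$H^{s+\tdm}(\T^d)$ with $\eta_*>-b$.

\subsection{Flattening the domain}\label{sec:flat}
Let $\Omega=\T^d\times(0,1)$, with variables $(x,z)$. For $\kappa>0$ set
\[
E\eta=e^{\kappa(z-1)|D|}\eta,\qquad \varrho=-b+z(b+E\eta),\qquad
\cF_\eta=(x,\varrho),\qquad J=\p_z\varrho .
\]
By Plancherel's theorem, $E:H^{k+\mez}(\T^d)\to H^{k+1}(\Omega)$ is bounded for integers
$k\ge0$. Moreover
\[
|J-b-\eta|\le2\kappa\sum_\xi|\xi||\hat\eta(\xi)|\le C\kappa\|\eta\|_{H^{s+\mez}} .
\]
We can therefore fix $\kappa$, and an open ball $\cO$ about $\eta_*$ \emph{in
$H^{s+\mez}(\T^d)$}, such that $J\ge c>0$ for all $\eta\in\cO$. The ball will be shrunk
finitely many times. For $\eta\in\cO$ the map
$\cF_\eta:\overline\Omega\to\overline{\Omega_\eta}$ is a $C^1$ diffeomorphism, and
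$(\na\cF_\eta)^{\pm1}\in H^s(\Omega)$ are smooth bounded functions of $\eta$. Induction on
$k$ in the identity $\na(u\circ\cF_\eta)=((\na u)\circ\cF_\eta)\na\cF_\eta$ gives
\begin{equation}\label{equiv}
\|u\circ\cF_\eta\|_{H^k(\Omega)}\simeq\|u\|_{H^k(\Omega_\eta)},\qquad 0\le k\le s+1,
\end{equation}
uniformly on $\cO$. We use the same letter for $u$ and $u\circ\cF_\eta$.

Extend the normal to $\Omega$ by $\cN=(-\na_x\varrho,1)$. The gradient becomes
$\na^\eta=(\na_x,0)+J^{-1}\cN\p_z$, and $\dv^\eta$ and $\Dd^\eta$ are defined accordingly.
With $S=pI-\Dd^\eta v$, the Stokes operator is
\begin{equation}\label{L}
L_\eta(v,p)=\Big(\sum_{i\le d}\p_i(JSe_i)+\p_z(S\cN),\ \ J\dv^\eta v,\ \ S\cN|_{z=1}\Big).
\end{equation}
Its first component equals $J\dv^\eta S$, because $\p_z\cN=(-\na_xJ,0)$. Define
\begin{align*}
X_k&=\{v\in H^{k+1}(\Omega)^n:\ v|_{z=0}=0\}\times H^k(\Omega)&&(k\ge0),\\
Y_k&=H^{k-1}(\Omega)^n\times H^k(\Omega)\times H^{k-\mez}(\T^d)^n&&(k\ge1),
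\end{align*}
and $Y_0=X_0^*$. We embed $Y_1$ in $Y_0$ by
\[
\langle(f,r,\ell),(w,q)\rangle=\int_\Omega(f\cdot w-rq)-\int_{\T^d}\ell\cdot w|_{z=1}.
\]
Integration by parts gives
\begin{equation}\label{weak}
\langle L_\eta(v,p),(w,q)\rangle
=\int_\Omega\Big(\mez\Dd^\eta v:\Dd^\eta w-p\dv^\eta w-q\dv^\eta v\Big)J,
\end{equation}
and this symmetric form defines $L_\eta:X_0\to Y_0$. In \eqref{L} and \eqref{weak}, $\eta$
enters only through multiplication of $H^k(\Omega)$ functions by coefficients in
$H^s(\Omega)$ that depend smoothly on $\eta$. Hence
\begin{equation}\label{smoothL}
\cO\ni\eta\mapsto L_\eta\in\cL(X_k,Y_k)\quad\text{is smooth for }0\le k\le s .
\end{equation}
An operator written without the subscript $\eta$ is taken at $\eta_*$.

\subsection{Weak solutions}

\begin{lemm}\label{lem:lift}
Let $r\in L^2(\Omega_{\eta_*})$ and $m\in H^\mez(\T^d)$ have equal integrals. There is
$w\in H^1(\Omega_{\eta_*})^n$ with $\dv w=r$, $w\cdot\cN=m$ on the top, $w=0$ on the
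bottom, and $\|w\|_{H^1}\le C(\|r\|_{L^2}+\|m\|_{H^\mez})$.
\end{lemm}

\begin{proof}
The field $w_0=(zEm)\circ\cF_{\eta_*}^{-1}\,e_n$ has the required boundary values, so
$r-\dv w_0$ has mean zero. Bogovski\u\i's theorem on a period cell gives $w_1\in H^1_0$
with $\dv w_1=r-\dv w_0$. Extend $w_1$ periodically and take $w=w_0+w_1$.
\end{proof}

\begin{prop}\label{prop:weak}
$L:X_0\to Y_0$ is an isomorphism.
\end{prop}

\begin{proof}
In the variables of $\Omega_{\eta_*}$ we have $L(v,p)=(\mathsf Av-\dv^*p,-\dv v)$, where
$\mathsf A$ is the operator of the form $\mez\int\Dd v:\Dd w$. It is coercive by Korn's
inequality. Lemma \ref{lem:lift} with constant $m$ shows that $\dv$ maps onto $L^2$, so
$\dv^*$ is bounded below. Eliminating $v$ leaves an equation for $p$ with the operator
$\dv\mathsf A^{-1}\dv^*$, which is coercive on $L^2$ and hence invertible.
\end{proof}

\subsection{Regularity of weak solutions}
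Let $\tau_h$ denote translation by $h\in\Rr^d$ in the variable $x$. It is an isometry of
each of the spaces $X_k$, $Y_k$, $H^\mu(\T^d)$ and $\rH^\mu$.

\begin{lemm}\label{lem:trans}
Let $\mathsf X$, $\mathsf Y$ be two of these spaces. Suppose that
$\cO\ni\eta\mapsto M_\eta\in\cL(\mathsf X,\mathsf Y)$ is smooth, that $M=M_{\eta_*}$ is
invertible, and that $\tau_hM=M_{\tau_h\eta_*}\tau_h$ for small $h$. If $u\in\mathsf X$ and
$\na_x(Mu)\in\mathsf Y$, then $\na_xu\in\mathsf X$.
\end{lemm}

\begin{proof}
Since $\eta_*\in H^{s+\tdm}$, we have $\|\tau_h\eta_*-\eta_*\|_{H^{s+\mez}}=O(|h|)$. Thus
\[
M(\tau_hu-u)=(\tau_hMu-Mu)-(M_{\tau_h\eta_*}-M)\tau_hu
\]
is $O(|h|)$ in $\mathsf Y$. The difference quotients of $u$ are therefore bounded in the
Hilbert space $\mathsf X$.
\end{proof}

As $E$ commutes with translations, the relation $\tau_hM=M_{\tau_h\eta_*}\tau_h$ holds for
all the families to which we apply the lemma.

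\begin{prop}\label{prop:L}
$L:X_k\to Y_k$ is an isomorphism for $k=0,\dots,s$.
\end{prop}

\begin{proof}
The case $k=0$ is Proposition \ref{prop:weak}. Assume the claim for some $k<s$, and let
$(v,p)\in X_k$ satisfy $L(v,p)=(f,r,\ell)\in Y_{k+1}$. We must show that
$(v,p)\in X_{k+1}$.

By \eqref{smoothL} and Lemma \ref{lem:trans}, $\na_xv\in H^{k+1}$ and $\na_xp\in H^k$. At
$\eta_*$ the coefficients belong to $H^{s+1}(\Omega)$, so $JS$, $S\cN$ and their
$x$-derivatives belong to $H^k$. The first equation, read in distributions, gives
$\p_z(S\cN)=f-\sum_{i\le d}\p_i(JSe_i)\in H^k$. Hence $S\cN\in H^{k+1}$.

Put $u=J^{-1}\p_zv$. Removing from $\dv^\eta v=r/J$ and from $S\cN$ the terms that contain
$\na_xv$, we find
\[
u\cdot\cN\in H^{k+1},\qquad p\cN-|\cN|^2u-(u\cdot\cN)\cN\in H^{k+1}.
\]
Take the scalar product of the second expression with $\cN$. Since $|\cN|\ge1$, this gives
$p\in H^{k+1}$, and then $u\in H^{k+1}$. Thus $v\in H^{k+2}$.
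\end{proof}

After shrinking $\cO$, it follows from \eqref{smoothL} that $L_\eta^{-1}\in\cL(Y_k,X_k)$
exists and is smooth on $\cO$ for $0\le k\le s$.

\section{The normal-stress to normal-Dirichlet operator}\label{sec:Psi}

Let $\Pi$ subtract the mean of a function on $\T^d$. The normal trace and its adjoint are
\[
B_\eta(v,p)=\Pi(v\cdot\cN|_{z=1}),\qquad B_\eta^*\chi=(0,0,-(\Pi\chi)\cN).
\]
If $(v,p)\in X_0$ and $\dv^\eta v=0$, the projection in $B_\eta$ has no effect, by the
divergence theorem. Let $K_\eta\chi$ be the trace at $z=1$ of the velocity in
$L_\eta^{-1}B_\eta^*\chi$, and set
\[
\Psi_\eta\chi=B_\eta L_\eta^{-1}B_\eta^*\chi=\cN\cdot K_\eta\chi .
\]
This is the operator $-\Psi_0[\eta]$ of \cite{BaN}. For $\eta\in\cO$ we have
$\cN|_{z=1}\in H^{s-\mez}$, so
\begin{equation}\label{smoothK}
\cO\ni\eta\mapsto K_\eta\in\cL(H^{k-\mez},H^{k+\mez})\quad\text{is smooth for }0\le k\le s.
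\end{equation}
The same then holds for $\Psi_\eta$ when $k\le s-1$. At $\eta_*$ the normal lies in
$H^{s+\mez}$, so $\Psi$ is bounded for $k=s$ as well.

\begin{prop}\label{prop:Psi}
The form $\langle\chi',\Psi\chi\rangle$ is symmetric and coercive on $\rH^{-\mez}$, and
$\Psi:\rH^{k-\mez}\to\rH^{k+\mez}$ is an isomorphism for $k=0,\dots,s$.
\end{prop}

\begin{proof}
Symmetry is inherited from \eqref{weak}. Let $\chi\in\rH^{-\mez}$ and
$(v,p)=L^{-1}B^*\chi$. Then $v$ is divergence free in $\Omega_{\eta_*}$, and
\[
\mez\int_{\Omega_{\eta_*}}\Dd v:\Dd w=\langle\chi,w\cdot\cN\rangle
\]
for every divergence-free $w\in H^1$ that vanishes on the bottom. The fields of Lemma
\ref{lem:lift} with $r=0$ give $\|\chi\|_{H^{-\mez}}\le C\|\Dd v\|_{L^2}$, and $w=v$ gives
$\langle\chi,\Psi\chi\rangle=\mez\|\Dd v\|_{L^2}^2$. This proves coercivity, and with it the
case $k=0$. Lemma \ref{lem:trans} applied to $\Psi_\eta$ leads from $k$ to $k+1$ whenever
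$k\le s-1$.
\end{proof}

\section{Existence of large traveling waves}\label{sec:exist}

\subsection{The capillary-gravity operator}
Let $W_0(\xi)=\sigma\sqrt{1+|\xi|^2}$, and let $a=\na^2W_0$, a positive definite matrix.
Then
\[
P(\eta)=-\dv\big((\na W_0)(\na\eta)\big)+g\eta+\phi,\qquad
T_\eta f:=DP(\eta)f=gf-\dv(a(\na\eta)\na f).
\]
The $C^2$ solvability in the next proposition is known; see \cite[Proposition 3.1]{Ng}. We
include it because one equation yields both this and the Sobolev regularity.

\begin{prop}\label{prop:eq}
For $\phi\in H^{s-\mez}\cap C^1$, the equation $P(\eta_*)=0$ has exactly one solution in
$C^2(\T^d)$. It belongs to $H^{s+\tdm}$ and satisfies $g\eta_*\ge-\max\phi$.
\end{prop}

\begin{proof}
Uniqueness follows from $\int(P(\eta)-P(\eta'))(\eta-\eta')\ge g\|\eta-\eta'\|_{L^2}^2$.
The lower bound holds because $\cH(\eta_*)\le0$ at a minimum point.

Let $R_0=\|\na\phi\|_{L^\infty}/g$ and $W(\xi)=W_0(\xi)+\theta(|\xi|)$, where $\theta$ is
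smooth and convex, vanishes on $[0,R_0+1]$, and has $\theta''=1$ near infinity. Then
$cI\le\na^2W\le CI$, so $\int(W(\na\eta)+\frac g2\eta^2+\phi\eta)$ has a minimizer
$\eta\in H^1$. By the Euler-Lagrange equation, the quotients $w=(\tau_h\eta-\eta)/|h|$ and
$\phi_h=(\tau_h\phi-\phi)/|h|$ satisfy
\begin{equation}\label{dq}
gw-\dv(a_h\na w)=-\phi_h,\qquad
a_h=\int_0^1\na^2W\big((1-t)\na\eta+t\tau_h\na\eta\big)\,dt .
\end{equation}
Since $|\phi_h|\le gR_0$, testing with $(\pm w-R_0)_+$ gives $|w|\le R_0$. Hence
$|\na\eta|\le R_0$, and so $P(\eta)=0$. The De Giorgi-Nash estimate for \eqref{dq} bounds
$w$ in some $C^{\nu}$, uniformly in $h$. Thus $\eta\in C^{1,\nu}$, and $a_h$ is bounded in
$C^\nu$. The Schauder estimate now bounds $w$ in $C^{1,\nu}$, so $\eta\in C^{2,\nu}$.

Suppose that $\eta\in H^{\mu+1}$ with $1\le\mu\le s-\mez$. By \eqref{moser}, $a_h$ is
bounded in $H^\mu\cap C^1$, and clearly $\na w$ is bounded in $H^{\mu-1}\cap L^\infty$.
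Apply $\Lambda^\mu=(1-\Delta)^{\mu/2}$ to \eqref{dq} and test with $\Lambda^\mu w\in H^1$.
Using \eqref{KP}, we obtain
\[
\|w\|_{H^{\mu+1}}\le C\big(\|[\Lambda^\mu,a_h]\na w\|_{L^2}+\|\phi_h\|_{H^{\mu-1}}\big)\le C'
\]
uniformly in $h$. Hence $\eta\in H^{\mu+2}$. Take $\mu=1,\tdm,2,\dots,s-\mez$ in turn.
\end{proof}

\begin{prop}\label{prop:T}
For any $\eta_*\in H^{s+\tdm}$, the operator $T:\rH^{k+\tdm}\to\rH^{k-\mez}$ is an
isomorphism for $k=0,\dots,s$.
\end{prop}

\begin{proof}
Consider $T_\eta:H^{\mu+1}\to H^{\mu-1}$. It is smooth in $\eta\in H^{s+\mez}$ for
$0\le\mu\le s-\mez$, and bounded at $\eta_*$ for $0\le\mu\le s+\mez$. By Lemma
\ref{lem:trans}, invertibility of $T$ passes from $\mu$ to $\mu+1$ if $\mu\le s-\mez$. It
holds for $\mu=0$ by the Lax-Milgram theorem, hence for $\mu=1$, and for $\mu=\mez$ by
interpolation. It therefore holds for $\mu=\mez,\tdm,\dots,s+\mez$. Finally,
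$\int Tf=g\int f$.
\end{proof}

\subsection{Construction of the waves}\label{sec:IFT}
Let $\phi$ be as in Theorem \ref{thm:exist}. Since $H^{s+\tdm}\subset C^2$, Proposition
\ref{prop:eq} proves the assertions about $\eta_*$. For $U=(v,p)$ and
$\eta=\eta_*+\zeta\in\cO$, define
\[
\cE(\gamma,U,\zeta)=\Big(L_\eta U+B_\eta^*P(\eta)
+\alpha\big(J(v-\gamma e_1)\cdot\na^\eta v,0,0\big),\ \ B_\eta U+\gamma\p_1\eta\Big).
\]
If $\zeta$ has mean zero, then so does $P(\eta)$, because $\int P(\eta)=g\int\zeta$. In that
case $\cE=0$ is exactly the flattened form of \eqref{sys}.

For both $k=s$ and $k=s-1$, the map
\[
\cE:\Rr\times X_k\times\rH^{k+\tdm}\to Y_k\times\rH^{k+\mez}
\]
is smooth where $\eta\in\cO$. For $L_\eta U$ this is \eqref{smoothL}. For the boundary terms
it holds because $\na\eta$ lies in the algebra $H^{k+\mez}(\T^d)$. For the inertial term it
holds because $v$ and the coefficients lie in $H^s(\Omega)$, and $\na v\in H^k(\Omega)$.

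We have $\cE(0,0,0)=0$, and the derivative in $(U,\zeta)$ at this point is
\[
(U,\zeta)\mapsto(LU+B^*T\zeta,\ BU).
\]
By Propositions \ref{prop:L}, \ref{prop:Psi} and \ref{prop:T} it is an isomorphism: the
preimage of $(F,m)$ is
\[
\zeta=T^{-1}\Psi^{-1}(BL^{-1}F-m),\qquad U=L^{-1}(F-B^*T\zeta).
\]
The implicit function theorem with $k=s$ gives a smooth curve
$\gamma\mapsto(U_\gamma,\zeta_\gamma)\in X_s\times\rH^{s+\tdm}$ of zeros through the origin.
By \eqref{equiv}, these solutions satisfy \eqref{ball} when $\gamma$ is small. The same
theorem with $k=s-1$ shows that
\begin{equation}\label{locuniq}
\text{all zeros of $\cE$ near the origin of $\Rr\times X_{s-1}\times\rH^{s+\mez}$ lie on
this curve.}
\end{equation}

\subsection{Uniqueness}
Fix $\delta>0$. Let $(v_j,p_j,\eta_j)$ be solutions of \eqref{sys} and \eqref{ball} with
speeds $\gamma_j\to0$. To finish the proof of Theorem \ref{thm:exist}, it suffices to show
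that every such sequence has a subsequence on the curve just constructed. By compact
embedding we may assume that $\eta_j\to\eta$ in $C^2\cap H^{s+\mez}$, where $\eta\ge-b$.

\emph{Step 1: the velocity tends to zero.} For divergence-free $w\in H^1(\Omega_{\eta_j})$
vanishing on the bottom,
\begin{equation}\label{test}
\int_{\Omega_{\eta_j}}\Big(\mez\Dd v_j:\Dd w
+\alpha\big((v_j-\gamma_je_1)\cdot\na v_j\big)\cdot w\Big)
=-\int_{\T^d}P(\eta_j)\,w\cdot\cN_j .
\end{equation}
Take $w=v_j$. The inertial term vanishes, since $v_j-\gamma_je_1$ is divergence free and
tangent to the boundary. Thus
$\|\Dd v_j\|_{L^2}^2=2\gamma_j\int P(\eta_j)\p_1\eta_j\to0$.

Let $e=(\xi,1)$ with $|\xi|\sup_j\|\na\eta_j\|_{L^\infty}<1$. Each line parallel to $e$
meets $\Omega_{\eta_j}$ in one segment, of bounded length, that starts on the bottom.
Integrating $e\cdot\na(v_j\cdot e)=\mez(\Dd v_j)e\cdot e$ along these segments gives
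$\|v_j\cdot e\|_{L^2}\le C\|\Dd v_j\|_{L^2}$. Such vectors $e$ span $\Rr^n$, so
$\|v_j\|_{L^2}\to0$.

\emph{Step 2: $\eta=\eta_*$.} Let $\psi\in C_c^\infty(\{\eta>-b\})$. Choose a smooth
function $\beta(y)$ that vanishes near $y=-b$ and equals $1$ near
$\eta(\operatorname{supp}\psi)$. For $i\le d$, the field
\[
w=\beta'(y)\psi(x)e_i-\beta(y)\p_i\psi(x)e_n
\]
is admissible in \eqref{test}, and $w\cdot\cN_j=-\p_i\psi$ on $\Sigma_{\eta_j}$ for large
$j$. The left side of \eqref{test} tends to zero by Step 1 and the bound
$\|\na v_j\|_{L^2}\le\delta$. Hence $\int P(\eta)\p_i\psi=0$. The continuous function
$P(\eta)$ is therefore constant on each component of $\{\eta>-b\}$.

A point where $\eta=-b$ is a minimum of $\eta$, so $P(\eta)\le-gb+\phi<0$ there. If such
points existed, each component of $\{\eta>-b\}$ would have one on its boundary, and
$P(\eta)$ would be negative everywhere. This contradicts $\int P(\eta)=0$. So $\eta>-b$, and
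$P(\eta)$ is constant, hence zero. Proposition \ref{prop:eq} gives $\eta=\eta_*$.

\emph{Step 3: conclusion.} For large $j$ we now have $\eta_j\in\cO$. By \eqref{equiv} the
flattened pairs $U_j=(v_j,p_j)$ are bounded in $X_s$, so a subsequence converges in
$X_{s-1}$ to some $U$. Its velocity is zero by Step 1. Hence $\cE(0,U,0)=0$ reduces to
$LU=0$, and $U=0$. By \eqref{locuniq} the subsequence eventually lies on the curve. Theorem
\ref{thm:exist} is proved. \qed

\section{Stability of large traveling waves for the Stokes problem}\label{sec:stab}

Let $\eta_*$ and $\phi$ be as in Theorem \ref{thm:stab}. A constant added to the normal
stress changes only the pressure. For $\eta\in\cO$ the dynamic Stokes problem is therefore
equivalent to
\begin{equation}\label{evol}
\p_t\eta=\gamma\p_1\eta-G(\eta),\qquad G(\eta)=\Psi_\eta P(\eta)=\cN\cdot K_\eta P(\eta).
\end{equation}
By \eqref{smoothK}, $G$ is smooth from $\cO\cap H^{s+\tdm}$ to $\rH^{s+\mez}$. Since
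$P(\eta_*)=0$, its derivative at $\eta_*$ is $A=\Psi T$.

\subsection{Linear dynamics}
For $I=[0,t_1)$ with $0<t_1\le\infty$, let $Z_I$ be the space of $f\in C(I;\rH^{s+1})$ for
which
\[
\|f\|_{Z_I}=\|e^{\lambda t}f\|_{L^\infty(I;H^{s+1})}+\|e^{\lambda t}f\|_{L^2(I;H^{s+\tdm})}
<\infty .
\]

\begin{prop}\label{prop:lin}
There are $\lambda>0$ and $C_0\ge1$, independent of $I$, such that for $f_0\in\rH^{s+1}$ and
$e^{\lambda t}F\in L^2(I;\rH^{s+\mez})$ the problem $\p_tf+Af=F$, $f(0)=f_0$ has a unique
solution in $Z_I$, and
\[
\|f\|_{Z_I}\le C_0\big(\|f_0\|_{H^{s+1}}+\|e^{\lambda t}F\|_{L^2(I;H^{s+\mez})}\big).
\]
\end{prop}

\begin{proof}
By Propositions \ref{prop:Psi} and \ref{prop:T}, $A:\rH^{k+\tdm}\to\rH^{k+\mez}$ is an
isomorphism for $0\le k\le s$, and $\Psi^{-1}$ is symmetric and coercive on $\rH^\mez$.
Hence
\[
(f,f')_*=\langle\Psi^{-1}A^sf,A^sf'\rangle
\]
is an equivalent inner product on $\rH^{s+\mez}$. For $f,f'\in\rH^{s+\tdm}$ we have
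$(Af,f')_*=\langle TA^sf,A^sf'\rangle$. This is symmetric, and
$(Af,f)_*\ge c\|A^sf\|_{H^1}^2\ge2\lambda\|f\|_*^2$ for some $\lambda>0$. Being also onto,
$A$ is self-adjoint with domain $\rH^{s+\tdm}$, and its inverse is compact. By
interpolation, the domain of $A^\mez$ is $\rH^{s+1}$, with equivalent norms.

Solve the equation in a basis of eigenfunctions of $A$. For finite sums, pairing the
equation for $u=e^{\lambda t}f$ with $Au$ gives
\[
\frac{d}{dt}\|A^\mez u\|_*^2+\|Au\|_*^2\le2\|e^{\lambda t}F\|_*\|Au\|_* .
\]
This yields the estimate and the convergence of the expansion in $Z_I$. Uniqueness holds
mode by mode.
\end{proof}

\subsection{Asymptotic stability}
We abbreviate $\|\cdot\|_-=\|\cdot\|_{H^{s+\mez}}$ and $\|\cdot\|_+=\|\cdot\|_{H^{s+\tdm}}$.

\begin{lemm}\label{lem:tame}
After shrinking $\cO$, for all $\eta\in\cO\cap H^{s+\tdm}$ and $f\in\rH^{s+\tdm}$ we have
\[
\|(DG(\eta)-A)f\|_-\le C\big(\|\eta-\eta_*\|_-\|f\|_++\|\eta-\eta_*\|_+\|f\|_-\big).
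\]
\end{lemm}

\begin{proof}
Both factors $\cN$ and $K_\eta P(\eta)$ of $G$ have the following two properties.
\begin{itemize}
\item[(i)] The factor is a smooth map from $\cO$ to $H^{s-\mez}\subset L^\infty$.
\item[(ii)] For $\eta\in\cO\cap H^{s+\tdm}$ it equals $Q(\eta)\eta+q(\eta)$, with smooth maps
$Q:\cO\to\cL(H^{s+\tdm},H^{s+\mez})$ and $q:\cO\to H^{s+\mez}$.
\end{itemize}
This is clear for $\cN$. For the other factor, (i) follows from \eqref{smoothK} with
$k=s-1$. Property (ii) follows from \eqref{smoothK} with $k=s$, on taking
$Q(\eta)f=K_\eta(gf-a(\na\eta):\na^2f)$ and $q(\eta)=K_\eta\phi$. Shrink $\cO$ so that all
these maps are bounded together with their first two derivatives.

Differentiate $G$ twice and apply \eqref{moser} to each product. A factor measured in
$L^\infty$ involves only the norms $\|\cdot\|_-$, by (i). A factor measured in $H^{s+\mez}$
involves $\|\cdot\|_+$ at most once, by (ii). Therefore
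\[
\|D^2G(\eta)[\zeta,f]\|_-\le C\big((1+\|\eta\|_+)\|\zeta\|_-\|f\|_-
+\|\zeta\|_+\|f\|_-+\|\zeta\|_-\|f\|_+\big).
\]
Integrate along the segment from $\eta_*$ to $\eta$, with $\zeta=\eta-\eta_*$, and use that
$\|\zeta\|_-$ is bounded on $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $\eta_w$ is a stationary solution of \eqref{evol}, the equation for $f=\eta-\eta_w$ is
\[
\p_tf+Af=R(f),\qquad R(f)=\gamma\p_1f+Af-G(\eta_w+f)+G(\eta_w).
\]
Here $R(f)$ has mean zero and $R(0)=0$. Let $\delta_1>0$ be so small that
$\eta_w+f(t)\in\cO$ whenever $\eps\le\delta_1$ and $\|f\|_{Z_I}\le\delta_1$. For two such
functions $f,f'$, Lemma \ref{lem:tame} gives at almost every time
\[
\|R(f)-R(f')\|_-\le C(\eps+\|f\|_-+\|f'\|_-)\|f-f'\|_++C(\|f\|_++\|f'\|_+)\|f-f'\|_- .
\]
Hence, with $C_1$ independent of $I$ and $\delta_1$,
\[
\|e^{\lambda t}(R(f)-R(f'))\|_{L^2(I;H^{s+\mez})}\le C_1\delta_1\|f-f'\|_{Z_I}.
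\]
Fix $\delta_1$ with $C_0C_1\delta_1\le\mez$, and put $\eps=\delta_1/(4C_0)$. Send $f$ to the
solution in Proposition \ref{prop:lin} with data $f_0$ and $R(f)$. This map preserves the
closed ball of radius $\delta_1$ in $Z_I$ and has Lipschitz constant at most $\mez$. For
$I=[0,\infty)$ its fixed point is the required solution, and
$\|f\|_{Z_I}\le2C_0\|f_0\|_{H^{s+1}}\le\delta_1/2$.

Suppose that another solution agrees with $f$ up to time $t_0\ge0$, and move the origin of
time to $t_0$. On a short interval $I$ both solutions have $Z_I$ norm below $\delta_1$, so
they coincide there by the contraction estimate. By continuity they coincide for all time.
\end{proof}

\appendix
\section{Classical tools}\label{app}

\subsection{Korn's inequality and the divergence equation}
Let $V\subset\Rr^n$ be a bounded Lipschitz domain. If $v\in H^1(V)^n$ vanishes on a fixed
nonempty open part of $\p V$, then $\|v\|_{H^1}\le C\|\Dd v\|_{L^2}$; see
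\cite[Chapter I, \S2]{OSY}. Bogovski\u\i's theorem \cite[Theorem III.3.1]{Ga} states that
each $r\in L^2(V)$ of mean zero is the divergence of some $w\in H^1_0(V)^n$ with
$\|w\|_{H^1}\le C\|r\|_{L^2}$. We use both results only on a period cell of
$\Omega_{\eta_*}$.

\subsection{Product estimates}\label{app:prod}
Let $V$ be $\T^d$ or $\Omega$, let $\mu\ge0$, and let $\Theta$ be a smooth function. The
Moser estimates are
\begin{equation}\label{moser}
\begin{aligned}
\|uw\|_{H^\mu}&\le C\big(\|u\|_{L^\infty}\|w\|_{H^\mu}+\|u\|_{H^\mu}\|w\|_{L^\infty}\big),\\
\|\Theta(u)\|_{H^\mu}&\le C(\|u\|_{L^\infty})(1+\|u\|_{H^\mu}).
\end{aligned}
\end{equation}
If $\mu>\mez\dim V$, it follows by interpolation that multiplication
$H^\mu\times H^{\mu'}\to H^{\mu'}$ is bounded for $0\le\mu'\le\mu$, and by Taylor's formula
that $u\mapsto\Theta(u)$ is a smooth map of $H^\mu(V)$. For this, $\Theta$ need only be
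defined near the closure of the range of $u$. On $\T^d$, for $\mu\ge1$, the Kato-Ponce
inequality reads
\begin{equation}\label{KP}
\|[\Lambda^\mu,u]w\|_{L^2}\le
C\big(\|u\|_{C^1}\|w\|_{H^{\mu-1}}+\|u\|_{H^\mu}\|w\|_{L^\infty}\big).
\end{equation}
See \cite{KP} and \cite[Chapter 3]{Ta}. The estimates on $\Omega$ follow by extension.

\subsection{Scalar elliptic estimates}
Let $w\in H^1\cap L^\infty(\T^d)$ solve $\dv(\mathsf a\na w)=F\in L^\infty$, with $\mathsf a$
bounded and uniformly elliptic. The De Giorgi-Nash estimate is
$\|w\|_{C^\nu}\le C(\|w\|_{L^\infty}+\|F\|_{L^\infty})$, where $\nu\in(0,1)$ and $C$ depend
only on $d$ and the ellipticity bounds. If also $\mathsf a\in C^\nu$ and $w\in C^{1,\nu}$,
the Schauder estimate gives the same bound for $\|w\|_{C^{1,\nu}}$, with $C$ depending in
addition on $\|\mathsf a\|_{C^\nu}$. See \cite[Theorems 8.24 and 8.32]{GT}.

\begin{thebibliography}{99}

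\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{BaN} S. A. Banihashemi and H. Q. Nguyen, On large periodic traveling wave solutions
to the free boundary Stokes and Navier-Stokes equations, arXiv:2601.14085.

\bibitem{Be} J. T. Beale, Large-time regularity of viscous surface waves,
\emph{Arch. Rational Mech. Anal.} 84 (1984), 307--352.

\bibitem{BrN} J. Brownfield and H. Q. Nguyen, Slowly traveling gravity waves for Darcy flow:
existence and stability of large waves, arXiv:2312.07446.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GP} M. G\"unther and G. Prokert, Existence results for the quasistationary motion
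of a free capillary liquid drop, \emph{Z. Anal. Anwend.} 16 (1997), 311--348.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier-Stokes
equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.

\bibitem{LT} G. Leoni and I. Tice, Traveling wave solutions to the free boundary
incompressible Navier-Stokes equations, arXiv:1912.10091.

\bibitem{Ng} H. Q. Nguyen, Large traveling capillary-gravity waves for Darcy flow,
arXiv:2311.01299.

\bibitem{NS} H. Q. Nguyen and N. Stevenson, On large periodic traveling surface waves in
porous media, arXiv:2601.11800.

\bibitem{NT} H. Q. Nguyen and I. Tice, Traveling wave solutions to the one-phase Muskat
problem: existence and stability, arXiv:2211.06286.

\bibitem{OSY} O. A. Oleinik, A. S. Shamaev and G. A. Yosifian, \emph{Mathematical Problems
in Elasticity and Homogenization}, North-Holland, 1992.

\bibitem{Sa} D. H. Sattinger, On the free surface of a viscous fluid motion,
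\emph{Proc. Roy. Soc. London Ser. A} 349 (1976), 183--204.

\bibitem{SW} G. Simonett and M. Wilke, Stability of equilibrium shapes in some free boundary
problems involving fluids, arXiv:1604.00571.

\bibitem{So} V. A. Solonnikov, Solvability of a problem on the plane motion of a heavy
viscous incompressible capillary liquid partially filling a container,
\emph{Math. USSR-Izv.} 14 (1980), 193--221.

\bibitem{ST} N. Stevenson and I. Tice, Well-posedness of the stationary and slowly traveling
wave problems for the free boundary incompressible Navier-Stokes equations,
arXiv:2306.15571.

\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE},
Birkh\"auser, 1991.

\end{thebibliography}
\end{document}
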